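\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio={1:1},width=400pt]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\gl}{\mathfrak{gl}}
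\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\la}{\lambda}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\VW}{\mathrm{VW}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Nazarov--Wenzl algebras and Kostant's problem]{Nazarov--Wenzl algebras,
scalar Verma modules and Kostant's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{category $\cO$, cyclotomic Nazarov--Wenzl algebras, Schur--Weyl
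duality, Kostant's problem}

\begin{abstract}
Let $M$ be a scalar parabolic Verma module for an orthogonal or symplectic Lie
algebra with natural representation $V$. We determine exactly when the map from
the cyclotomic Nazarov--Wenzl algebra to the endomorphism ring of
$M\otimes V^{\otimes d}$ is surjective and when it is injective. The rank, the
parabolic subalgebra, the highest weight and $d$ are arbitrary. This gives the
optimal form of the isomorphism theorems of Ehrig--Stroppel and Rui--Song. The
main step is a solution of Kostant's problem for all scalar parabolic Verma
modules of types $\mathrm B$, $\mathrm C$ and $\mathrm D$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{BK} Brundan and Kleshchev extended Schur--Weyl duality to higher
levels. They showed that a degenerate cyclotomic Hecke algebra maps onto the
endomorphism ring of $M\otimes V^{\otimes d}$, where $M$ is a suitable parabolic
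Verma module for $\gl(V)$, and they did not need $\dim V$ to be large compared
with $d$. For orthogonal and symplectic Lie algebras the Hecke algebras have to
be replaced by the cyclotomic Nazarov--Wenzl algebras of \cite{AMR}, or
\emph{VW-algebras}. Here the duality is known in a stable range. Ehrig and
Stroppel \cite[Theorem 3.1]{ES} identified a VW-algebra of level two with
$\End_{\so_{2n}}(M^\pp(\delta\omega_0)\otimes V^{\otimes d})$ for $n\geq 2d$ and
$\delta\in\mZ$, where $\pp$ has Levi factor $\gl_n$ and
$\omega_0=(\frac12,\dots,\frac12)$. Rui and Song \cite[Theorem 5.4]{RS} treated
arbitrary levels in types $\mathrm B$, $\mathrm C$ and $\mathrm D$. They assume
that $M$ is simple and that every block of the Levi factor has rank at least
$2d$. Their theorem underlies the computation of decomposition numbers in
\cite{GR}, \cite{RS2}. A version for finite $W$-algebras was obtained by Luo and
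Xiao \cite{LX} under a normality hypothesis on a nilpotent orbit closure.

The goal of this paper is to remove all such hypotheses for parabolic Verma
modules which are \emph{scalar}, that is induced from a character. We start with
the answer for the module of \cite{ES}.

\begin{introthm}[see Corollary~\ref{cor:ES}]\label{A}
Let $n,d\geq1$ and $\delta\in\mC$. The map from the level two VW-algebra to
$\End_{\so_{2n}}(M^\pp(\delta\omega_0)\otimes V^{\otimes d})$ is an isomorphism
if and only if
\[
n\geq d\qquad\text{and}\qquad
\delta/2\notin\{j\in\mZ\mid 1-d\leq j\leq d-n\}.
\]
It is surjective for all $d$ if and only if $\delta/2\notin\{1-n,\dots,-1,0\}$.
\end{introthm}

So the true bound is $n\geq d$, except for finitely many values of $\delta$.
These exceptions disappear precisely when $n\geq 2d$.

Now let $\mg=\so_N$ or $\syp_N$ and let $M$ be any scalar parabolic Verma module.
The Levi factor is $\gl_{q_1}\times\dots\times\gl_{q_k}\times\mg_m$, where
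$\mg_m=\so_m$ or $\syp_m$. The coordinates of the $\rho$-shifted highest weight
which belong to $\gl_{q_i}$ form a \emph{segment}
$S_i=\{a_i,a_i+1,\dots,b_i\}\subset\mC$ with $q_i$ elements. We write
$M=M(\bS)$ with $\bS=(S_1,\dots,S_k;m)$. \emph{Critical} segments and their
\emph{depth} are defined by the table
\begin{equation}\label{eq:critical}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\mg & S\text{ is critical if} & \text{depth of }S\\ \hline
\so_N & \{-\tfrac m2,\tfrac m2\}\subseteq S & \max_{x\in S}|x|+\tfrac m2+1\\
\syp_N & 0\in S\subseteq(-\tfrac m2,\tfrac m2) & \max_{x\in S}|x|+1
\end{array}
\end{equation}
Let $\dep(\bS)$ be the smallest depth of a critical segment of $\bS$, and
$\dep(\bS)=\infty$ if there is none. A cyclotomic VW-algebra $\VW_d(\bS)$, of
level $2k$ if $m=0$ and of level $2k+1$ if $m>0$, acts on
$M(\bS)\otimes V^{\otimes d}$. Our main result is the following.

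\begin{introthm}[see Theorem~\ref{thm:iso}]\label{B}
The map $\Psi_d:\VW_d(\bS)\to\End_\mg(M(\bS)\otimes V^{\otimes d})$ is
\begin{enumerate}[(1)]
\item surjective if and only if $d<\dep(\bS)$ and, in type $\mathrm D$, either
$m=0$ or $m>2d$;
\item injective if and only if $d<\dep(\bS)$, all $q_i\geq d$, and either $m=0$
or $m\geq d$ for $\so_N$, respectively $m\geq 2d$ for $\syp_N$.
\end{enumerate}
\end{introthm}

For the trivial module this is Brauer's classical theorem, and the extra
condition in type $\mathrm D$ is the familiar difference between the invariants
of $\mathrm O_m$ and of $\mathrm{SO}_m$. The depth is a phenomenon of higher
level. It comes from \emph{Kostant's problem} \cite{Jo}, which asks whether
$U(\mg)$ maps onto the algebra of adjointly finite linear endomorphisms of $M$.
If it does, $M$ is called \emph{Kostant positive}.

\begin{introthm}[see Theorem~\ref{thm:Kostant}]\label{C}
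If $\mg$ is symplectic or $m>0$, then $M(\bS)$ is Kostant positive if and only if
no $S_i$ is critical. If $\mg$ is orthogonal and $m=0$, then $M(\bS)$ is Kostant
positive if and only if there are no $i,j$ and $t\in\mZ_{>0}$ such that
$0\in S_i\subseteq(-t,t)$ and $\{-t,t\}\subseteq S_j$.
\end{introthm}

Equivalently, this decides when $U(\mg)$ maps onto an algebra of global twisted
differential operators on $G/P$, see Remark~\ref{rem:tdo}. Positivity is classical
for quotients of dominant Verma modules \cite[6.9]{Ja2}. It also holds when the
moment map of $T^*(G/P)$ is birational onto a normal variety, by an argument of
Borho and Brylinski \cite{BB}. Negative answers to Kostant's problem have long
been known in type $\mathrm B_2$, see \cite{Jo}, and the surjectivity question
outside the dominant range was studied by Vogan \cite{Vo2}. Barbasch and Wong
\cite{BW} relate the non-normality of orbit closures to the composition factors
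of certain Harish-Chandra bimodules. For non-scalar modules in type $\mathrm A$ we
refer to \cite{MS}. As far as we know, the classification in Theorem~\ref{C} is
new.

The proofs compare different Verma modules by means of Harish-Chandra
projections, in the form used in \cite{PRV}. We cut segments, reorder the pieces
and glue them again. In the positive cases this leads to a parabolic subalgebra
covered by the normality theorem of Kraft and Procesi \cite{KP}. In the negative
cases it leads to a Levi subgroup with too few invariants in an exterior power of
$V$. The calculus of segments is borrowed from Zelevinsky \cite{Ze}, and the shape
of the answer was suggested by the criteria for tensor products over twisted
Yangians of rank one, \cite[Chapter 4]{Mo}. The exact bound on $d$ follows from a
monotonicity property: shortening a segment cannot increase the rank of $\Psi_d$.
For $d<\dep(\bS)$ we obtain the dimension of the kernel of $\Psi_d$
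(Theorem~\ref{thm:rank}), but we do not determine generators for it.

\section{Basics}\label{sec:basics}

The three propositions of this section are derived from known results in the
Appendix.

\subsection{Lie theory}\label{sec:Lie}
In this subsection $G$ is any connected complex reductive group, with Lie algebra
$\mg=\mn^-\oplus\mh\oplus\mn$. By a $G$-module we mean a finite dimensional
rational one. A \emph{scalar pair} $(\ml,\la)$ consists of the Levi factor of a
standard parabolic subalgebra $\pp=\ml\oplus\uu$ and a weight $\la\in\mh^*$ which
extends to a character of $\ml$. We denote by $L\subseteq P$ the corresponding
subgroups and by $\uu^-$ the opposite nilradical. The \emph{Verma module} of the
pair is $M=U(\mg)\otimes_{U(\pp)}\mC_\la$, with generator $v_\la$. We will use
the following theorem of Borho and Jantzen throughout.

\begin{theorem}[{\cite[4.10]{BJ}, \cite[15.27]{Ja2}}]\label{thm:BJ}
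Let $\ml$ be a Levi subalgebra and $\nu$ a character of $\ml$. The annihilator of
$U(\mg)\otimes_{U(\pp)}\mC_{\nu-\rho(\uu)}$ is the same for all parabolic
subalgebras $\pp=\ml\oplus\uu$ with Levi factor $\ml$. Here $\rho(\uu)$ is half
the sum of the roots of $\uu$.
\end{theorem}

For a $G$-module $E$ put $\cU(E)=\cU_\mg(E)=(U(\mg)\otimes E)^G$. An element
$\phi=\sum u_i\otimes e_i$ of $\cU(E)$ defines for every $\mg$-module $M$ a
$\mg$-homomorphism
\[
\phi_M:M\longrightarrow M\otimes E,\qquad v\mapsto\sum u_iv\otimes e_i,
\]
and $\phi_M=0$ if and only if $\phi\in\Ann M\otimes E$. Taking isotypic components
shows that a Verma module $M$ is Kostant positive if and only if
$\cU(E)\to\Hom_\mg(M,M\otimes E)$ is onto for all $E$. We then simply call $M$
\emph{positive}.

\begin{prop}\label{prop:dim}
Let $M$ be the Verma module of a scalar pair $(\ml,\la)$.
\begin{enumerate}[(1)]
\item For every $G$-module $E$ we have $\dim\Hom_\mg(M,M\otimes E)=\dim E^L$.
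\item If the moment map $G\times_P\uu\to\mg$ is birational onto a normal variety,
then $M$ is positive. In particular ordinary Verma modules are positive.
\end{enumerate}
\end{prop}

\subsection{Segments}
Let $V=\mC^N$ carry a non-degenerate form which is symmetric ($\varepsilon=1$) or
skew-symmetric ($\varepsilon=-1$). Let $\tG$ be its isometry group, $G$ the
identity component and $\mg$ the Lie algebra. We write weights in the usual basis
$\epsilon_1,\dots,\epsilon_n$, $n=\lfloor N/2\rfloor$, and choose positive roots
such that $\rho=\rho^{(N)}$ has the coordinates $\frac12(N+1-\varepsilon)-j$ for
$1\leq j\leq n$. (The coordinates are listed in the opposite order in \cite{ES}.)

A \emph{segment} is a set $[a,b]=\{a,a+1,\dots,b\}\subset\mC$ with
$b-a\in\mZ_{\geq0}$. A \emph{datum} $\bS=(S_1,\dots,S_k;m)$ consists of $k\geq0$
segments $S_i=[a_i,b_i]$, of sizes $q_i$, and an integer $m\geq0$ such that
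$N=2\sum q_i+m$. If an empty set $[a,a-1]$ appears in a datum, it is to be
omitted. A datum determines a decomposition
\begin{equation}\label{eq:V}
V=W_1\oplus\dots\oplus W_k\oplus V_0\oplus W_k^*\oplus\dots\oplus W_1^*,
\qquad \dim W_i=q_i,\quad\dim V_0=m,
\end{equation}
and the standard parabolic subalgebra $\pp$ which stabilizes the isotropic
subspaces $W_1\oplus\dots\oplus W_i$. The stabilizer $\tL\subseteq\tG$ of all
summands is the product of the $\mathrm{GL}(W_i)$ and the isometry group of $V_0$,
and $L=\tL\cap G$. Define $\la=\la_\bS$ by
\[
\la+\rho=(b_1,b_1-1,\dots,a_1,\ \dots,\ b_k,b_k-1,\dots,a_k,\ \rho^{(m)}).
\]
Then $(\ml,\la)$ is a scalar pair, $\la$ is fixed by $\tL$, and we denote the Verma
module by $M(\bS)$. Up to twisting by $\tG$, every scalar parabolic Verma module
arises in this way. We call $\bS$ \emph{simple} or \emph{positive} if $M(\bS)$ is
so. Similarly, $M(S,S')$ denotes the scalar Verma module for $\gl_{|S|+|S'|}$
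whose $\rho$-shifted highest weight lists first $S$ and then $S'$ in decreasing
order.

A \emph{rearrangement} of $\bS$ is obtained by permuting the segments and
replacing some of them by their negatives. Up to conjugation by $\tG$, this only
changes the choice of $\pp$ in Theorem~\ref{thm:BJ}. Hence
\begin{equation}\label{eq:rearr}
\text{rearranging $\bS$ replaces $\Ann M(\bS)$ by a $\tG$-conjugate.}
\end{equation}
In the same way $\Ann M(S,S')=\Ann M(S',S)$. By \eqref{eq:rearr} and
Proposition~\ref{prop:dim}(1), positivity is invariant under rearrangement.

\begin{prop}\label{prop:base}
A datum $\bS$ is positive in each of the following cases:
\begin{enumerate}[(1)]
\item $\mg$ is symplectic and $m=0$;
\item $\mg$ is orthogonal and $q_i\leq m$ for all $i$;
\item $\mg$ is orthogonal, $m=0$, $k=1$ and $q_1$ is odd.
\end{enumerate}
\end{prop}

We write $[a,b]>[a',b']$ if both $a-a'$ and $b-b'$ are positive integers.

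\begin{prop}\label{prop:simple}
The module $M(S,S')$ is simple if $S\not>S'$. A datum $\bS$ is simple if it
satisfies the following three conditions.
\begin{enumerate}[(a)]
\item $S_i\not>S_j$ for all $i<j$.
\item $\re(a_i+b_i)+\re(a_j+b_j)<2$ for all $i<j$.
\item For each $i$, either $a_i+b_i\notin\mZ_{>0}$, or $\mg$ is orthogonal,
$a_i+b_i=1$ and $a_i\notin\frac m2+\mZ$.
\end{enumerate}
\end{prop}

We call $\bS$ \emph{standard} if $\re(a_i+b_i)\leq0$ for all $i$ and the pairs
$(\re a_i,q_i)$ increase weakly in the lexicographic order. Every datum has a
standard rearrangement. A standard datum is simple by
Proposition~\ref{prop:simple}, and it satisfies
\begin{equation}\label{eq:extreme}
|\re x|\leq-\re a_1\qquad\text{for all }x\in S_1\cup\dots\cup S_k.
\end{equation}

\section{Cyclotomic VW-algebras}

In this section $N,d\geq1$. We fix a datum $\bS$ and put $M=M(\bS)$.

\subsection{The action on tensor space}
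The \emph{affine VW-algebra} with parameters $(w_a)_{a\geq0}$ is generated by
elements $s_i,e_i$, $1\leq i<d$, which satisfy the relations of the Brauer algebra
with parameter $w_0$, and by commuting elements $y_1,\dots,y_d$. The remaining
relations say that $s_i$ and $e_i$ commute with $y_j$ for $j\neq i,i+1$, and that
\begin{gather*}
s_iy_i-y_{i+1}s_i=e_i-1=y_is_i-s_iy_{i+1},\\
e_i(y_i+y_{i+1})=0=(y_i+y_{i+1})e_i,\qquad e_1y_1^ae_1=w_ae_1.
\end{gather*}
There is an anti-automorphism fixing the generators, so we do not distinguish the
algebra from its opposite.

Let $\Omega\in\mg\otimes\mg$ be the Casimir tensor of the form $\frac12\tr(XY)$.
It acts on $V\otimes V$ as $\sigma-\tau$, where $\sigma$ is the flip and $\tau$ is
$N$ times the projection onto the $\tG$-invariant line. Number the factors of
$M\otimes V^{\otimes d}$ by $0,\dots,d$. Then
\begin{equation}\label{eq:action}
s_i\mapsto\varepsilon\sigma_{i,i+1},\qquad e_i\mapsto\varepsilon\tau_{i,i+1},\qquad
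y_j\mapsto\varepsilon\Big(\sum_{0\leq i<j}\Omega_{ij}+\tfrac{N-\varepsilon}2\Big)
\end{equation}
defines an action of the affine VW-algebra by $\mg$-endomorphisms, see
\cite[Theorem A]{ES} for type $\mathrm D$ and \cite{DRV}, \cite{RS} in general.
The verification uses only the invariance of $\Omega$ and the formula
$\Omega=\sigma-\tau$, so it applies to all $N$. The parameter $w_a$ is the scalar
by which the central element $\varepsilon\tr_V(y_1^a)\in U(\mg)$ acts on $M$. It
depends polynomially on $\la$.

\subsection{Cyclotomic quotients and admissibility}
Let $\ell$ be the number of non-zero summands in \eqref{eq:V}. Let
$\mathbf u=(u_1,\dots,u_\ell)$ consist of the numbers
\[
\varepsilon(b_i+\tfrac12),\quad\varepsilon(\tfrac12-a_i)\quad(1\leq i\leq k),
\qquad\text{and}\qquad\varepsilon\,\tfrac{m-\varepsilon}2\quad\text{if }m>0.
\]

\begin{definition}
The \emph{cyclotomic VW-algebra} $\VW_d(\bS)$ is the quotient of the affine
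VW-algebra with the above parameters $w_a$ by the ideal generated by
$\prod_{i=1}^\ell(y_1-u_i)$.
\end{definition}

\begin{lemma}\label{lem:VWdim}
The action \eqref{eq:action} induces a homomorphism
$\Psi_d:\VW_d(\bS)\to\End_\mg(M\otimes V^{\otimes d})$, and
$\dim\VW_d(\bS)=\ell^d(2d-1)!!$.
\end{lemma}

\begin{proof}
By the tensor identity, $M\otimes V$ has a filtration whose sections are induced
from the summands of \eqref{eq:V} tensored with $\mC_\la$. Up to an additive
constant, $2\varepsilon y_1$ is the Casimir operator of $M\otimes V$. So $y_1$
preserves the filtration, and the formula $(\mu,\mu+2\rho)$ for the Casimir
eigenvalue shows that it acts on the sections by the scalars $u_i$. This gives the
first claim.

By \cite[Theorem A]{AMR} the dimension is $\ell^d(2d-1)!!$ if the $w_a$ are
$\mathbf u$-admissible, which means that they are given by certain universal
polynomials in $\mathbf u$. By \cite[Theorem 5.2]{Go} this holds if
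$e_1,y_1e_1,\dots,y_1^{\ell-1}e_1$ are linearly independent in $\VW_2(\bS)$. If
$f(y_1)e_1$ vanishes on $M\otimes V^{\otimes2}$, then $f(y_1)$ vanishes on
$M\otimes V$, and so $f(u_i)=0$ for all $i$. Hence admissibility holds when the
$u_i$ are distinct. This is the case for generic $\la$, and the general case
follows because $w_a$ and $u_i$ are polynomial in $\la$.
\end{proof}

\subsection{Invariant theory}
We use the first fundamental theorem for $\tG$ in the following form, see
\cite{Pr} or \cite[Chapter 5]{GW}. Identify $V$ with $V^*$. Then
$(\mC[\mg]\otimes V^{\otimes2d})^{\tG}$ is spanned by the functions
\begin{equation}\label{eq:FFT}
(X,v_1,\dots,v_{2d})\longmapsto
\prod_j\tr(X^{c_j})\prod_{\{r<s\}}\langle X^{c_{rs}}v_r,v_s\rangle,
\end{equation}
where the second product runs over the arcs of a perfect matching of
$\{1,\dots,2d\}$ and all exponents are non-negative integers.

\begin{lemma}\label{lem:image}
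The image of $\Psi_d$ equals the image of the algebra
$A=(U(\mg)\otimes\End(V^{\otimes d}))^{\tG}$ in $\End_\mg(M\otimes V^{\otimes d})$.
\end{lemma}

\begin{proof}
The formulas \eqref{eq:action} define elements of $A$. For the PBW filtration,
$\gr A$ is the algebra of $\tG$-equivariant polynomial maps
$\mg\to\End(V^{\otimes d})$. The symbol of $y_j$ sends $X$ to $\varepsilon X$
acting on the $j$-th factor. By \eqref{eq:FFT} these symbols generate $\gr A$
together with the $s_i$, the $e_i$ and $\mC[\mg]^{\tG}$. So $A$ is generated by the
$s_i,e_i,y_j$ and $U(\mg)^{\tG}$, and the latter acts on $M$ by scalars.
\end{proof}

\begin{lemma}\label{lem:count}
\begin{enumerate}[(1)]
\item The dimension of $(V^{\otimes2d})^{\tL}$ depends only on $\varepsilon$, $d$,
$m$ and the numbers $\min(q_i,d)$. It is at most $\ell^d(2d-1)!!$. Equality holds
if and only if all $q_i\geq d$, and either $m=0$ or $m\geq d$ for $\so_N$,
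respectively $m\geq2d$ for $\syp_N$.
\item We have $(V^{\otimes2d})^{\tL}\neq(V^{\otimes2d})^L$ if and only if $\mg$ is
orthogonal, $m$ is even and $0<m\leq2d$.
\item The dimension of $(\Ext^{2j}V)^{\tL}$ is the number of integer tuples
$(j_1,\dots,j_k)$ with $0\leq j_i\leq q_i$ such that $\sum j_i=j$ for $\so_N$,
respectively $0\leq j-\sum j_i\leq\frac m2$ for $\syp_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the tensor powers according to \eqref{eq:V} and apply the fundamental
theorems of invariant theory, \cite[Chapters 5 and 12]{GW}. The
$\mathrm{GL}(W_i)$-invariants in $W_i^{\otimes j}\otimes(W_i^*)^{\otimes j'}$
vanish unless $j=j'$. Then they are spanned by the $j!$ matchings, which are
independent exactly when $q_i\geq j$. The invariants of $\mathrm O_m$,
respectively $\mathrm{Sp}_m$, in $V_0^{\otimes2j}$ are spanned by the $(2j-1)!!$
matchings, which are independent exactly when $m\geq j$, respectively $m\geq2j$.
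Altogether we get a spanning set indexed by the perfect matchings of $2d$ points
with each arc labelled by one of the $\ell$ summands. This proves (1).

An $L$-invariant involves an even number $2j\leq 2d$ of factors $V_0$. The
invariants of $\mathrm{SO}_m$ and $\mathrm O_m$ in $V_0^{\otimes2j}$ differ
exactly when $m>0$ and $2j-m\in2\mZ_{\geq0}$, which gives (2).

For (3) note that the $\mathrm{GL}(W_i)$-invariants in $\Ext(W_i\oplus W_i^*)$ and
the $\mathrm{Sp}_m$-invariants in $\Ext V_0$ have dimension one in each even degree
up to the top degree, and vanish in odd degrees. The $\mathrm O_m$-invariants in
$\Ext V_0$ are the constants.
\end{proof}

\section{Harish-Chandra projections}

\subsection{Evaluation maps}
In this subsection $G$ is again any connected reductive group. Let $\mk\oplus\rr$
be a standard parabolic subalgebra with Levi factor $\mk$, and let
$\pi_\mk:U(\mg)\to U(\mk)$ be the projection along $\rr^-U(\mg)+U(\mg)\rr$. It
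induces a map $\pi_\mk:\cU_\mg(E)\to\cU_\mk(E)$. For $\la\in\mh^*$ define the
\emph{evaluation map}
\[
\ev_\la=(\la\circ\pi_\mh)\otimes\mathrm{id}:\ \cU_\mg(E)\longrightarrow E.
\]
If $\ev^\mk_\la$ denotes the same map for $\mk$, then
\begin{equation}\label{eq:trans}
\ev_\la=\ev^\mk_\la\circ\,\pi_\mk.
\end{equation}
For a scalar pair $(\ml,\la)$ this reads
$\ev_\la=(\la\circ\pi_\ml)\otimes\mathrm{id}$, so $\ev_\la$ takes values in $E^L$.
Note that the map $\ev_\la$ itself depends only on $\la$ and not on $\ml$.

\begin{lemma}\label{lem:kernel}
The kernel of $\ev_\la$ is $(I(\la)\otimes E)^G$, where $I(\la)$ is the
annihilator of the simple module with highest weight $\la$.
\end{lemma}

\begin{proof}
Let $X$ be this simple module and $\phi\in\cU(E)$. The vector $w=\phi_X(v_\la)$
determines $\phi_X$ and is killed by $\mn$. Write $w=\sum w_\mu$ with
$w_\mu\in X_\mu\otimes E$. Then $w_\la=v_\la\otimes\ev_\la(\phi)$. If $w\neq0$ and
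$\mu$ is maximal with $w_\mu\neq0$, then $w_\mu\in X^\mn\otimes E$, and so
$\mu=\la$. Thus $\phi_X=0$ if and only if $\ev_\la(\phi)=0$.
\end{proof}

We write $\mu\preceq\la$ if $I(\mu)\subseteq I(\la)$. By Lemma~\ref{lem:kernel}
this means that $\ker\ev_\mu\subseteq\ker\ev_\la$ for all $E$. The same relation
for $\mk$ is denoted by $\preceq_\mk$. By \eqref{eq:trans}, $\mu\preceq_\mk\la$
implies $\mu\preceq_{\mk'}\la$ for every standard Levi subalgebra
$\mk'\supseteq\mk$, in particular $\mu\preceq\la$.

\begin{definition}
A scalar pair $(\ml,\la)$, or a datum giving rise to it, is \emph{cyclic} if
$\ev_\la:\cU(E)\to E^L$ is onto for all $G$-modules $E$.
\end{definition}

\begin{lemma}\label{lem:cyclic}
Let $M$ be the Verma module of $(\ml,\la)$. If the pair is cyclic, then $M$ is
positive. If $M$ is positive and simple, then the pair is cyclic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel} the rank of $\ev_\la$ is at most the rank of
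$\phi\mapsto\phi_M$, with equality if $M$ is simple. Now use
Proposition~\ref{prop:dim}(1).
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $(\ml,\la)$ and $(\ml',\mu)$ be scalar pairs and let $\mk$ be a standard Levi
subalgebra containing $\ml$ and $\ml'$. Assume that $\mu\preceq_\mk\la$, that
$(\ml',\mu)$ is cyclic for $\mg$, and that $(\ml,\la)$ is cyclic for $\mk$. Then
$(\ml,\la)$ is cyclic for $\mg$.
\end{lemma}

\begin{proof}
Given $e\in E^L$, choose $\psi\in\cU_\mk(E)$ with $\ev^\mk_\la(\psi)=e$. Since
$\ev^\mk_\mu(\psi)\in E^{L'}$, there is $\phi\in\cU_\mg(E)$ with
$\ev_\mu(\phi)=\ev^\mk_\mu(\psi)$. Then
$\pi_\mk(\phi)-\psi\in\ker\ev^\mk_\mu\subseteq\ker\ev^\mk_\la$, and so
$\ev_\la(\phi)=e$.
\end{proof}

The last assumption is automatic for $\mk=\ml$. More generally, if
$\mk=\mathfrak a\times\mg'$ with $\mathfrak a\subseteq\ml$, it holds as soon as the
$\mg'$-component of $(\ml,\la)$ is cyclic for $\mg'$. To see this, replace $E$ by
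$E^{\mathfrak a}$.

\subsection{Moving segments}
We return to $\so_N$ and $\syp_N$, and write $\bT\preceq\bS$ for
$\la_\bT\preceq\la_\bS$. The weight $\la_\bS$ does not change if a segment $[a,b]$
is cut into the two consecutive segments $[c+1,b],[a,c]$, in this order.

\begin{lemma}\label{lem:moves}
The following relations hold for every standard Levi subalgebra which contains
the indicated subalgebra. The dots stand for entries which agree on both sides.
\begin{enumerate}[(1)]
\item If $S\not>S'$, then $(\dots,S,S',\dots)\preceq(\dots,S',S,\dots)$, for
$\gl_{|S|+|S'|}$.
\item If $\mg$ is symplectic, then $(\dots,[-\frac m2,-1];0)\preceq(\dots;m)$, for
$\syp_m$.
\item If $\mg$ is orthogonal and $\alpha,\beta\in\frac m2+\mZ_{\geq0}$, then, for
$\gl_{\alpha+\beta+1}$,
\[
(\dots,[-\beta,\tfrac m2-1];2\alpha+2)\preceq(\dots,[-\beta,\alpha];m).
\]
\item If $\alpha\geq0$ and $0\leq\beta<\gamma$ are integers, then, for
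$\gl_{\alpha+\beta+\gamma+1}$,
\[
(\dots,[-\gamma,\alpha],[-\beta,-1],\dots)\preceq
(\dots,[-\beta,\alpha],[-\gamma,-1],\dots).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the module $M(S,S')$ is simple and has the same annihilator as $M(S',S)$.
This ideal kills the simple quotient of $M(S',S)$. In (2) the $\syp_m$-module
$M([-\frac m2,-1];0)$ is simple and has the same annihilator as
$M([1,\frac m2];0)$, which maps onto the trivial module.

The two sides of (3) have the same weights as
\[
(\dots,[-\beta,\tfrac m2-1],[\tfrac m2,\alpha];m)\quad\text{and}\quad
(\dots,[\tfrac m2,\alpha],[-\beta,\tfrac m2-1];m),
\]
and the two sides of (4) have the same weights as
\[
(\dots,[0,\alpha],[-\gamma,-1],[-\beta,-1],\dots)\quad\text{and}\quad
(\dots,[0,\alpha],[-\beta,-1],[-\gamma,-1],\dots).
\]
So both follow from (1).
\end{proof}

\subsection{Changing the rank}
Let $\Gamma$ be one of the groups $G$ and $\tG$.

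\begin{definition}
Let $r^\Gamma_d(\bS)$ be the rank of the map $\phi\mapsto\phi_{M(\bS)}$ on
$(U(\mg)\otimes V^{\otimes2d})^\Gamma$, and let
$t^\Gamma_d(\bS)=\dim(V^{\otimes2d})^{\Gamma\cap\tL}$. We call $\bS$
\emph{$(\Gamma,d)$-full} if these two numbers agree.
\end{definition}

Both numbers are invariant under rearrangement, by \eqref{eq:rearr}. Since
$\pi_\ml$ and $\la$ are $\tL$-equivariant, we have for every $\Gamma$-module $E$ a
map
\begin{equation}\label{eq:evGamma}
\ev_{\la_\bS}:(U(\mg)\otimes E)^\Gamma\longrightarrow E^{\Gamma\cap\tL}.
\end{equation}
If $\bS$ is simple and $E=V^{\otimes2d}$, its rank is $r^\Gamma_d(\bS)$ by
Lemma~\ref{lem:kernel}. Passing to a standard rearrangement we see that
$r^\Gamma_d(\bS)\leq t^\Gamma_d(\bS)$ for all $\bS$. Moreover, $\bS$ is positive if
and only if it is $(G,d)$-full for all $d$. Indeed, a simple $G$-module with
$E^L\neq0$ has its weights in the root lattice, and hence occurs in some
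$V^{\otimes2d}$.

\begin{prop}\label{prop:rank}
\begin{enumerate}[(1)]
\item If $\bS'$ is obtained from $\bS$ by replacing a segment by a subsegment,
then $r^{\tG}_d(\bS')\leq r^{\tG}_d(\bS)$.
\item If $\bS'$ is obtained from $\bS$ by deleting a segment and $\bS$ is
$(\Gamma,d)$-full, then $\bS'$ is $(\Gamma',d)$-full, where $\Gamma'$ is the
corresponding group of smaller rank.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\bS'$ arises by removing the $j$ largest elements of $S_1$.
Write $V=W\oplus V'\oplus W^*$ accordingly, with $W\subseteq W_1$ of dimension
$j$, and mark the objects attached to $V'$ by a prime. Put
$\mk=\gl(W)\times\mg'$ and define
\[
\res:(U(\mg)\otimes V^{\otimes2d})^\Gamma\longrightarrow
(U(\mg')\otimes V'^{\otimes2d})^{\Gamma'}
\]
as follows: apply $\pi_\mk$, evaluate $U(\gl(W))$ at the character $\la$, and apply
the projection $\pr:V^{\otimes2d}\to V'^{\otimes2d}$. By \eqref{eq:trans} we have
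$\ev_{\la'}\circ\res=\pr\circ\ev_\la$.

(1) Removing one endpoint at a time and rearranging, we may assume that we are in
the above situation with $j=1$. The subspace $M'=U(\mk)v_\la$ of $M=M(\bS)$ is
isomorphic to $M(\bS')$ as a $\mg'$-module by the PBW theorem, and $\gl(W)$ acts on
it by $\la$. It is killed by $\rr$, and $M=M'\oplus\rr^-M$. Hence $\pi_\mk$ maps
$\Ann M$ into $\Ann M'$, and $\phi_M=0$ implies $(\res\phi)_{M'}=0$.

It remains to see that $\res$ is onto for $\Gamma=\tG$. It respects the PBW
filtrations, and the associated graded map restricts a function of
$(X,v_1,\dots,v_{2d})$ to $X\in\mg'$ and $v_i\in V'$. This sends each function
\eqref{eq:FFT} for $V$ to the function given by the same formula for $V'$. So
$\gr\res$ is onto, and therefore $\res$ is onto.

(2) We may assume that the deleted segment is $S_1$ and that $\bS'$ is standard.
Replace $S_1$ by $S_1+z$. The vectors
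$\phi_M(v_\la)\in U(\uu^-)\otimes V^{\otimes2d}$ depend polynomially on $z$, and
the upper bound $t^\Gamma_d$ for the rank does not depend on $z$. So the datum
remains $(\Gamma,d)$-full for all but finitely many $z$. For $z\ll0$ it is also
standard. Thus we may assume that \eqref{eq:evGamma} is onto for
$E=V^{\otimes2d}$. Now take $j=q_1$. Since $\pr$ maps
$(V^{\otimes2d})^{\Gamma\cap\tL}$ onto $(V'^{\otimes2d})^{\Gamma'\cap\tL'}$, the
formula $\ev_{\la'}\circ\res=\pr\circ\ev_\la$ shows that \eqref{eq:evGamma} is
onto for $\bS'$ and $V'^{\otimes 2d}$.
\end{proof}

\begin{lemma}\label{lem:O}
Let $\bS$ be positive. If $\mg$ is orthogonal and $m=0$, assume moreover that no
segment contains $0$. Then $\bS$ is $(\tG,d)$-full for all $d$.
\end{lemma}

\begin{proof}
Put $E=V^{\otimes2d}$. We may assume that $\bS$ is standard, and hence cyclic. If
$\mg$ is symplectic or $m>0$, then $\tG=G\tL$, and we take $\tL$-invariants in the
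surjection $\ev_\la:\cU(E)\to E^L$.

Otherwise $\tL=L$, and $\cU(E)$ is the sum of two subspaces on which $\tG$ acts
trivially and by the determinant, respectively. The Pfaffian in the centre of
$U(\mg)$ transforms by the determinant. It acts on $M(\bS)$ by the product of the
coordinates of $\la+\rho$, which is non-zero by assumption. Multiplication by it
shows that the two subspaces have the same image under
$\phi\mapsto\phi_{M(\bS)}$. So
$r_d^{\tG}(\bS)=r_d^G(\bS)=t_d^G(\bS)=t_d^{\tG}(\bS)$.
\end{proof}

\section{Kostant's problem}

Recall the critical segments and their depth from \eqref{eq:critical}. We call two
segments $S,S^*$ a \emph{critical pair} if $0\in S\subseteq(-t,t)$ and
$\{-t,t\}\subseteq S^*$ for some $t\in\mZ_{>0}$.

\begin{theorem}[Positivity Theorem]\label{thm:Kostant}
\begin{enumerate}[(1)]
\item If $\mg$ is symplectic or $m>0$, then $M(\bS)$ is Kostant positive if and
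only if $\bS$ has no critical segment.
\item If $\mg$ is orthogonal and $m=0$, then $M(\bS)$ is Kostant positive if and
only if $\bS$ contains no critical pair.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Propositions~\ref{prop:sp}, \ref{prop:so}
and~\ref{prop:so0} below. The condition in (1) is necessary by Lemma~\ref{lem:O}
and Proposition~\ref{prop:obstruction}(1), and the one in (2) by
Proposition~\ref{prop:obstruction}(2).
\end{proof}

\begin{remark}\label{rem:tdo}
The module $M(\bS)$ is the module of delta functions at the base point of $G/P$
for a sheaf $\mathcal D$ of twisted differential operators. The global sections of
$\mathcal D$ act faithfully on it and are isomorphic to $\mC[G/L]$ as a
representation of $G$, cf.\ \cite{BB} and Section~\ref{app:dim}. By
Proposition~\ref{prop:dim}(1) they give all adjointly finite endomorphisms. So
Theorem~\ref{thm:Kostant} says precisely when $U(\mg)\to H^0(G/P,\mathcal D)$ is
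onto.
\end{remark}

\subsection{The symplectic case}

\begin{prop}\label{prop:sp}
If $\mg$ is symplectic and $\bS$ has no critical segment, then $\bS$ is positive.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:base}(1) we may assume $m>0$, and we take $\bS$ standard.
The datum $\bT=(S_1,\dots,S_k,[-\frac m2,-1];0)$ is positive by the same
proposition. We claim that it is simple. Conditions (b) and (c) of
Proposition~\ref{prop:simple} are clear. Condition (a) can only fail if
$S_i>[-\frac m2,-1]$ for some $i$. Then $a_i,b_i$ are integers with
$-\frac m2<a_i\leq-b_i\leq0$, and so $S_i$ would be critical.

Hence $\bT$ is cyclic by Lemma~\ref{lem:cyclic}. Lemma~\ref{lem:moves}(2) gives
$\bT\preceq_\ml\bS$, where $\ml$ is the Levi subalgebra of $\bS$. By
Lemma~\ref{lem:transfer} with $\mk=\ml$, the datum $\bS$ is cyclic and hence
positive.
\end{proof}

\subsection{The orthogonal case}
In this subsection $\mg$ is orthogonal. We argue by induction on $N$, using the
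following step.

\begin{lemma}\label{lem:peel}
Let $\bS$ be standard with $k\geq1$ and $\re a_1\leq-\frac m2$. Assume that
$a_1+b_1\neq0$ or $a_1\notin\frac m2+\mZ$. Put $S_1'=[a_1+1,b_1]$. If
$\bS'=(S_1',S_2,\dots,S_k;m)$ is positive, then so is $\bS$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\bS'$ is cyclic.} By Lemma~\ref{lem:cyclic} it suffices to verify
the conditions of Proposition~\ref{prop:simple}. They are clear if $S_1'$ is
empty. Otherwise suppose that $S_1'>S_j$. Then $a_1-a_j\in\mZ_{\geq0}$. As $\bS$ is
standard, this forces $a_1=a_j$ and then $b_1\leq b_j$, a contradiction. So (a)
holds. Condition (b) holds because $\re(a_1+1+b_1)\leq1$. For the same reason
$a_1+1+b_1$ is a positive integer only if $a_1+b_1=0$, and then (c) holds by
assumption.

\emph{Step 2: $\bT=(\{a_1\},S_1',S_2,\dots,S_k;m)$ is cyclic.} Let
$\mk=\gl_1\times\so_{N-2}$. By Step 1, $\bT$ is cyclic for $\mk$. Choose $\mu$ in
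the dot-orbit of $\la_\bT$ under the Weyl group of $\mk$ such that
$\re(\mu+\rho,\alpha)\leq0$ for all positive roots $\alpha$ of $\mk$. The ordinary
Verma module for $\mk$ with highest weight $\mu$ is simple, and it has the same
annihilator as the one with highest weight $\la_\bT$. So $\mu\preceq_\mk\la_\bT$.

The first coordinate of $\mu+\rho$ is $a_1$. All its coordinates $x$ satisfy
$|\re x|\leq-\re a_1$, by \eqref{eq:extreme} and the assumption
$\re a_1\leq-\frac m2$. Hence $\re(\mu+\rho,\alpha)\leq0$ for all positive roots of
$\mg$. So the ordinary Verma module for $\mg$ with highest weight $\mu$ is simple.
It is positive by Proposition~\ref{prop:dim}(2), and thus $(\mh,\mu)$ is cyclic.
Now Lemma~\ref{lem:transfer} shows that $\bT$ is cyclic.

\emph{Step 3: $\bS$ is cyclic.} The data $\bS$ and
$(S_1',\{a_1\},S_2,\dots,S_k;m)$ have the same weight, and $\{a_1\}\not>S_1'$. So
$\bT\preceq_\ml\bS$ by Lemma~\ref{lem:moves}(1), where $\ml$ is the Levi subalgebra
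of $\bS$. Apply Lemma~\ref{lem:transfer} with $\mk=\ml$.
\end{proof}

\begin{prop}\label{prop:so}
If $\mg$ is orthogonal and $\bS$ has no critical segment, then $\bS$ is positive.
\end{prop}

\begin{proof}
Take $\bS$ standard. By Proposition~\ref{prop:base}(2) we may assume that $q_i>m$
for some $i$. Then
\[
2\re a_1\leq2\re a_i=\re(a_i+b_i)-(q_i-1)\leq-m.
\]
If $a_1+b_1=0$ and $a_1\in\frac m2+\mZ$, then $S_1$ contains $\pm\frac m2$, which
is excluded. So Lemma~\ref{lem:peel} applies. The datum $\bS'$ again has no
critical segment, and is therefore positive by induction on $N$.
\end{proof}

\begin{prop}\label{prop:so0}
If $\mg$ is orthogonal, $m=0$ and $\bS$ contains no critical pair, then $\bS$ is
positive.
\end{prop}

\begin{proof}
We use induction on $N$. Take $\bS$ standard with $k\geq1$, and put $h=-a_1$. Then
$\re h\geq0$.

\emph{Case 1: $h$ is not an integer, or $[-h,h]$ is not among the segments.} Then
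Lemma~\ref{lem:peel} applies, and it suffices to see that $\bS'$ contains no
critical pair. A critical pair in $\bS'$ would have to be of the form
$0\in S_1'\subseteq(-t,t)$, $\{-t,t\}\subseteq S_j$. Then $h$ is an integer, and
$1-h\in S_1'$ gives $t\geq h$. By \eqref{eq:extreme} we get $S_j=[-h,h]$, a
contradiction.

\emph{Case 2: $h$ is an integer and $[-h,h]$ is among the segments.} Move this
segment to the last position, keeping the order of the others, so that now
$\bS=(S_1,\dots,S_{k-1},[-h,h];0)$. Consider
\[
\bT=(S_1,\dots,S_{k-1},[-h,-1];2h+2).
\]
By \eqref{eq:extreme} no segment contains $h+1$, and so $\bT$ is positive by
Proposition~\ref{prop:so}. It is also simple. Indeed, the conditions of
Proposition~\ref{prop:simple} can only fail if $S_i>[-h,-1]$ for some $i$. Then
$a_i,b_i$ are integers with $-h<a_i\leq-b_i\leq0$, and $S_i,[-h,h]$ would be a
critical pair. Hence $\bT$ is cyclic.

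Let $\mk=\gl_{q_1}\times\dots\times\gl_{q_{k-1}}\times\so_{4h+2}$. Then
$\bT\preceq_\mk\bS$ by Lemma~\ref{lem:moves}(3). The datum $([-h,h];0)$ is standard,
and positive by Proposition~\ref{prop:base}(3). So $\bS$ is cyclic for $\mk$, and
Lemma~\ref{lem:transfer} shows that it is cyclic for $\mg$.
\end{proof}

\subsection{Obstructions in exterior powers}

\begin{prop}\label{prop:obstruction}
\begin{enumerate}[(1)]
\item If $d\geq\dep(\bS)$, then $\bS$ is not $(\tG,d)$-full.
\item If $\mg$ is orthogonal, $m=0$ and $\bS$ contains a critical pair, then $\bS$
is not positive.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\bS$ is simple and $(\Gamma,d)$-full, and let $j\leq d$. Then
$E=\Ext^{2j}V$ is a direct summand of $V^{\otimes2d}$, so \eqref{eq:evGamma} is
onto. If $\bT\preceq\bS$, the rank of \eqref{eq:evGamma} for $\bS$ is at most its
rank for $\bT$. Hence
\begin{equation}\label{eq:test}
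\dim(\Ext^{2j}V)^{\Gamma\cap\tL_\bS}\leq\dim(\Ext^{2j}V)^{\Gamma\cap\tL_\bT}
\qquad\text{whenever }\bT\preceq\bS.
\end{equation}
We contradict this inequality, computing both sides with
Lemma~\ref{lem:count}(3).

(1) By Proposition~\ref{prop:rank}(2) and a rearrangement, we may assume that
$\bS=([-\beta,\alpha];m)$ with $\alpha\leq\beta$, where the segment is critical of
depth $j\leq d$. This datum is standard, hence simple.

Let $\mg$ be orthogonal. Then $\alpha,\beta\in\frac m2+\mZ_{\geq0}$ and
$j=\beta+\frac m2+1\leq\alpha+\beta+1$. So the left side of \eqref{eq:test} is $1$.
By Lemma~\ref{lem:moves}(3) we can take $\bT=([-\beta,\frac m2-1];2\alpha+2)$. Its
segment has $j-1$ elements, and so the right side is $0$.

Let $\mg$ be symplectic. Then $0\leq\alpha\leq\beta<\frac m2$ are integers and
$j=\beta+1$. Since $j\leq\alpha+\beta+1$ and $j\leq\frac m2$, the left side is
$j+1$. By Lemma~\ref{lem:moves}(4) and (2),
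\[
\bT=([-\tfrac m2,\alpha],[-\beta,-1];0)\preceq
([-\beta,\alpha],[-\tfrac m2,-1];0)\preceq\bS.
\]
The second segment of $\bT$ has $j-1$ elements, so the right side is at most $j$.

(2) In the same way we may assume that $\bS=([-\beta,\alpha],[-\gamma,\eta];0)$
with integers $0\leq\alpha\leq\beta<\eta\leq\gamma$. This datum is simple by
Proposition~\ref{prop:simple}. By Lemma~\ref{lem:moves}(4) and (3),
\[
\bT=([-\gamma,\alpha],[-\beta,-1];2\eta+2)\preceq
([-\beta,\alpha],[-\gamma,-1];2\eta+2)\preceq\bS.
\]
Take $\Gamma=G$ and $d=j=\beta+1$. Since $2j<2\eta+2$, Lemma~\ref{lem:count}(2)
allows us to replace $G\cap\tL$ by $\tL$ on both sides of \eqref{eq:test}. The left
side is $j+1$ and the right side is at most $j$. So $\bS$ is not $(G,j)$-full.
\end{proof}

\section{The Isomorphism Theorem}

\subsection{The general case}
Let $N,d\geq1$ and let $\bS$ be an arbitrary datum.

\begin{theorem}[The Isomorphism Theorem]\label{thm:iso}
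The homomorphism
\[
\Psi_d:\VW_d(\bS)\longrightarrow\End_\mg(M(\bS)\otimes V^{\otimes d})
\]
is surjective if and only if $d<\dep(\bS)$ and, in case $\mg=\so_N$ with $N$ even,
$m=0$ or $m>2d$. It is injective if and only if $d<\dep(\bS)$, all $q_i\geq d$, and
either $m=0$ or $m\geq d$ for $\so_N$, respectively $m\geq2d$ for $\syp_N$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dim}(1) and Lemma~\ref{lem:VWdim}, the target and the
source of $\Psi_d$ have the dimensions $\dim(V^{\otimes2d})^L$ and
$\ell^d(2d-1)!!$. Both are at least $\dim(V^{\otimes2d})^{\tL}$, and
Lemma~\ref{lem:count} says when equality holds. So both claims follow from
Theorem~\ref{thm:rank} below.
\end{proof}

\begin{theorem}\label{thm:rank}
The rank of $\Psi_d$ is at most $\dim\End_{\tL}(V^{\otimes d})$, with equality if
and only if $d<\dep(\bS)$.
\end{theorem}

\begin{proof}
We have $\End(V^{\otimes d})\cong V^{\otimes2d}$ as $\tG$-modules. So the rank is
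$r^{\tG}_d(\bS)$ by Lemma~\ref{lem:image}, and the asserted bound is
$t^{\tG}_d(\bS)$. In view of Proposition~\ref{prop:obstruction}(1) it remains to
show that $\bS$ is $(\tG,d)$-full if $d<\dep(\bS)$.

After a rearrangement, every critical segment has the form $[-\beta,\alpha]$ with
$\alpha\leq\beta$. Replace it by the subsegment $[-\beta,\frac m2-1]$ if $\mg$ is
orthogonal, and by $[-\beta,-1]$ if $\mg$ is symplectic. The new segment is not
critical. Its size is one less than the depth of the old one, hence at least $d$.
The resulting datum $\bS'$ has no critical segment. In particular, if $\mg$ is
orthogonal and $m=0$, none of its segments contains $0$. So it is full for the
isometry group and all $d$, by Propositions~\ref{prop:sp} and~\ref{prop:so} and
Lemma~\ref{lem:O}. Now Proposition~\ref{prop:rank}(1) and Lemma~\ref{lem:count}(1)
give
\[
r^{\tG}_d(\bS)\geq r^{\tG}_d(\bS')=t^{\tG}_d(\bS')=t^{\tG}_d(\bS).\qedhere
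\]
\end{proof}

\begin{remark}
If $\mg$ is orthogonal, then $\dep(\bS)>m$. So for $m>0$ the bijectivity of
$\Psi_d$ does not depend on the highest weight. It is equivalent to
$d\leq\min(q_1,\dots,q_k,m)$ in type $\mathrm B$, and to
$d\leq\min(q_1,\dots,q_k,\frac m2-1)$ in type $\mathrm D$. If $\mg$ is symplectic
and $m=0$, then $\Psi_d$ is always surjective, and it is bijective if and only if
$d\leq\min(q_1,\dots,q_k)$.
\end{remark}

\subsection{A special case}
Let $\mg=\so_{2n}$ and $\bS=([\frac\delta2,\frac\delta2+n-1];0)$ with
$\delta\in\mC$. Then $M(\bS)=M^\pp(\delta\omega_0)$, and $\VW_d(\bS)$ is the level
two algebra of \cite{ES}, with the parameters $\frac12(1-\delta)$ and
$\frac12(\delta+2n-1)$.

\begin{corollary}\label{cor:ES}
In this case $\Psi_d$ fails to be surjective if and only if $\delta=-2j$ for an
integer $0\leq j<n$ and $d\geq\max(j+1,n-j)$. It is injective if and only if it is
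bijective, and this happens if and only if $n\geq d$ and $\frac\delta2$ is not an
integer with $1-d\leq\frac\delta2\leq d-n$.
\end{corollary}

\begin{proof}
The segment is critical exactly if it equals $[-j,n-1-j]$ with $0\leq j<n$, and
then its depth is $\max(j+1,n-j)$. This is at most $d$ if and only if
$1-d\leq-j\leq d-n$. For $n\geq d$ these inequalities imply $0\leq j<n$. Now apply
Theorem~\ref{thm:iso}.
\end{proof}

\begin{ex}
Let $d=2$, so that $\VW_2(\bS)$ has dimension $12$. The map $\Psi_2$ is an
isomorphism for all $\delta$ if $n\geq4$, for $\delta\neq-2$ if $n=3$, and for
$\delta\neq0,-2$ if $n=2$. At the excluded values the endomorphism ring still has
dimension $12$, but $\Psi_2$ is neither injective nor surjective.
\end{ex}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:dim}}\label{app:dim}
The argument follows \cite{BB}. We identify $\mg$ with $\mg^*$, so that
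$S(\mg/\pp)=\mC[\uu]$ and $T^*(G/P)=G\times_P\uu$. The moment map is proper and
generically finite onto its image, and $T^*(G/P)$ has trivial canonical bundle. By
the Grauert--Riemenschneider theorem, the vector bundles on $G/P$ attached to the
$S^j(\mg/\pp)$ have no higher cohomology. For a generic element $z$ of the centre
of $\ml$ we have $G/L\cong G\times_P(z+\uu)$. Filter the functions on this affine
bundle by their degree along the fibres. The vanishing of cohomology gives
$\gr\mC[G/L]\cong\mC[G\times_P\uu]$, and hence the well-known formula
\[
\dim(\mC[\uu]\otimes E)^P=\dim(\mC[G\times_P\uu]\otimes E)^G=\dim E^L.
\]

Put $H=\Hom_\mg(M,M\otimes E)=(M\otimes\mC_{-\la}\otimes E)^\pp$. The PBW
filtration of $M\otimes\mC_{-\la}$ is $\pp$-stable, with associated graded module
$\mC[\uu]$. So $\gr H$ embeds into $(\mC[\uu]\otimes E)^P$, and
$\dim H\leq\dim E^L$.

On the other hand, $H$ is the subspace of the finite dimensional space
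$(U(\uu^-)\otimes E)^L$ on which $\uu$ acts by zero. This is a system of linear
equations depending polynomially on $\la$, so the condition $\dim H\geq\dim E^L$ is
Zariski closed. For a Zariski dense set of $\la$ the module $M$ is simple, by the
criterion recalled in Section~\ref{app:simple}, and hence self-dual. For these
$\la$ the dimension of $H=\Hom_\mg(M\otimes E^*,M)$ is the multiplicity of $M$ in a
Verma flag of $M\otimes E^*$, which is $\dim E^L$. This proves (1).

The map $\cU(E)\to H$ is filtered, and on associated graded spaces it induces the
restriction $(\mC[\mg]\otimes E)^G\to(\mC[\uu]\otimes E)^P$. Under the assumption
of (2) the map $\mC[\mg]\to\mC[G\times_P\uu]$ is onto. Hence so is this restriction,
and so is $\cU(E)\to H$. For a Borel subgroup the moment map is the Springer
resolution of the nilpotent cone, which is normal by \cite{Ko}.\qed

\subsection{Proof of Proposition~\ref{prop:base}}
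We verify the assumption of Proposition~\ref{prop:dim}(2). Kraft and Procesi
\cite{KP} proved that the closure of a nilpotent $\tG$-orbit in $\mg$ is normal
unless it has a minimal degeneration of their type $e$. In particular it is normal
unless its Young diagram can be reduced to the shape $(2j,2j)$, $j\geq1$, by
deleting some initial rows and the first $s$ columns, where $(-1)^s=\varepsilon$.

In the cases (1) and (2) rearrange $\bS$ such that $q_1\leq\dots\leq q_k$. Then the
dimensions of the $\ell$ non-zero summands in \eqref{eq:V} form a symmetric
unimodal sequence. Let $h\in\mg$ act on them by $\ell-1,\ell-3,\dots,1-\ell$. These
are the weights of an $\mathfrak{sl}_2$-module all of whose simple summands have
dimension congruent to $\ell$ modulo $2$. So these dimensions are all even in case
(1) and all odd in case (2). They therefore form the Jordan type of a nilpotent
element $e\in\mg$, and we may choose $e$ such that $h$ is the semisimple member of
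an $\mathfrak{sl}_2$-triple for $e$. In the grading by $h$ we have
$\pp=\mg_{\geq0}$ and $\uu=\mg_{\geq2}$. Hence the moment map is the standard
resolution of $\overline{Ge}$, see \cite[Section 8]{Ja3}, and $Ge=\tG e$. Deleting
$s$ columns with $(-1)^s=\varepsilon$ leaves only rows of odd length, so
$\overline{Ge}$ is normal.

In case (3) we have $\uu\cong\Ext^2W_1$ with $q=q_1$ odd. A generic element
$e\in\uu$ has rank $q-1$ and Jordan type $(2^{q-1},1^2)$, and again $Ge=\tG e$. By
the above criterion $\overline{Ge}$ is normal. A point in the fibre over $e$ is a
maximal isotropic subspace in the family of $W_1$ which contains the image of $e$.
An isotropic subspace of dimension $q-1$ lies in exactly one maximal isotropic
subspace of each family. So the moment map is birational.\qed

\subsection{Proof of Proposition~\ref{prop:simple}}\label{app:simple}
For a weight $\xi$ put $\theta(\xi)=\sum_w\det(w)e^{w\xi}$, summed over the Weyl
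group of $\ml$. Jantzen's criterion (\cite{Ja1}, see \cite[9.13]{Hu}) states that
the parabolic Verma module with highest weight $\la$ is simple if and only if
\begin{equation}\label{eq:Jantzen}
\sum_\alpha\theta(s_\alpha(\la+\rho))=0,
\end{equation}
where $\alpha$ runs over the roots of $\uu$ with
$\langle\la+\rho,\alpha^\vee\rangle\in\mZ_{>0}$.

\emph{The module $M(S,S')$.} Suppose that it has a singular vector of weight
$\mu\neq\la$, and let $A$ be the set of the first $|S|$ coordinates of $\mu+\rho$.
The weight $\mu+\rho$ is a permutation of $\la+\rho$ without repetitions inside a
block. So $|A|=|S|$ and $S\cap S'\subseteq A\subseteq S\cup S'$. Moreover
$A\subseteq S+\mZ$, and the sum of $A$ is smaller than the sum of $S$ by a positive
integer. Hence there are $x\in S\setminus S'$ and $y\in S'\setminus S$ with
$x-y\in\mZ_{>0}$. Then $x$ lies above all of $S'$ and $y$ lies below all of $S$,
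that is $S>S'$.

\emph{The case $k=1$.} Let $S=[a,b]$ have $q$ elements and satisfy (c). If
$a+b\notin\mZ$, then $2a\notin\mZ$ and the sum \eqref{eq:Jantzen} is empty.

If $a+b\in\mZ_{\leq0}$, we compare Casimir eigenvalues as in \cite{Vo1}. Put
$c=\frac12(a+b)$ and $\mathbf 1=\epsilon_1+\dots+\epsilon_q$, so that
$\la+\rho=c\mathbf 1+\rho_\ml$. The weight $\mu\neq\la$ of a singular vector would
satisfy $\mu+\rho=c'\mathbf 1+\mu'+\rho_\ml$, where $c'<c\leq0$ and $\mu'$ is real,
$\ml$-dominant and orthogonal to $\mathbf 1$. Then $\|\mu+\rho\|>\|\la+\rho\|$,
which is impossible.

Finally let $\mg$ be orthogonal, $S=[1-b,b]$ and $b\notin\frac m2+\mZ$. No root
involving a coordinate of $\rho^{(m)}$ occurs in \eqref{eq:Jantzen}. The other
reflections which occur replace a subset $B\subseteq S$, with one or two elements
and positive sum, by $-B$. The term vanishes if this creates a repeated entry.
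Since $S\setminus\{b\}$ is stable under negation, only $B=\{b\}$ and $B=\{b,0\}$
remain. If $m$ is even, neither occurs, because there are no short roots and
$0\notin S$. If $m$ is odd, then $b\in\mZ_{>0}$ and both occur. The two reflected
weights differ by a transposition, so the two terms cancel.

\emph{The general case.} Divide the roots of $\uu$ into the following classes: for
each $i<j$ the roots $\epsilon_r-\epsilon_s$ with $r$ in block $i$ and $s$ in block
$j$; for each $i<j$ the corresponding roots $\epsilon_r+\epsilon_s$; and for each
$i$ the roots involving only $W_i\oplus V_0\oplus W_i^*$. The part of
\eqref{eq:Jantzen} belonging to a class is the product of a factor coming from the
other blocks and the sum \eqref{eq:Jantzen} for $M(S_i,S_j)$, for $M(S_i,-S_j)$ or
for $M(S_i;m)$, respectively. (In the second case one negates and reverses the
coordinates of block $j$.) The first of these modules is simple by (a), and the
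third by (c). The second is simple by (b), because $S_i>-S_j$ would give
$a_i+b_j\geq1$ and $b_i+a_j\geq1$. So every part vanishes, and $M(\bS)$ is
simple.\qed

\end{document}
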